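\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{example}[thm]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Sw}{Sw}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bR}{\mathbf{R}}
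\newcommand{\bL}{\mathbf{L}}
\newcommand{\AB}{\mathrm{A}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{\textsc{Contractions and Deformations for Arbitrary Fibres}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donovan and Wemyss recovered the non-isomorphism locus $L$ of a contraction $f\colon X\to Y$ from noncommutative deformations of a reduced fibre, assuming that the fibres have dimension at most one and that $\bR f_*\cO_X=\cO_Y$. We remove both hypotheses. To a reduced projective scheme $F$ we attach a single complex $G_F$ such that, for every proper morphism having $F$ as a reduced fibre, the noncommutative deformations of $G_F$ sweep out precisely the exceptional locus, and so recover $L$. For every proper morphism we also obtain contraction algebras with support $L$, by deforming finitely many stable bundles on curves in $F$. Finally, we show that a simple collection of sheaves on $F$ which recovers $L$ can be chosen independently of the morphism if and only if $F$ is a union of rational curves.
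\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\colon X\to Y$ be a proper morphism of schemes of finite type over $\CC$. Write $\Ex\subseteq X$ for the set of points which are not isolated in their fibre, and put $L:=f(\Ex)$. For a birational morphism of normal varieties these are the exceptional locus and the non-isomorphism locus. Fix a closed point $p\in L$, and let $F$ be the reduced fibre above it.

Donovan and Wemyss \cite{DW2} treat projective birational $f$ under two hypotheses: the fibres have dimension at most one, and $\bR f_*\cO_X=\cO_Y$. Then $F$ is a union of curves $C_i\cong\PP^1$, and they prove that the noncommutative deformation algebra $\AB_{\mathrm{con}}$ of the sheaves $\cO_{C_i}(-1)$ is supported exactly on the germ of $L$. The hypotheses supply the tilting bundle on which their proof rests. They exclude many contractions, which leads to the following.

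\begin{question}
Do noncommutative deformations of the reduced fibre recover $L$ for an arbitrary proper morphism? If so, which objects on the fibre should be deformed?
\end{question}

We answer the first part positively, and give two answers to the second. Neither involves tilting, and neither restricts the singularities, the fibre dimension, or the higher direct images.

\subsection{Summary of Results}
Let $(\fR,\m)$ be the completed local ring of $Y$ at $p$, and write $\widehat L\subseteq\Spec\fR$ and $\widehat\Ex\subseteq\fU:=X\times_Y\Spec\fR$ for the preimages of $L$ and $\Ex$. Given a complex $G$ on $F$, each noncommutative deformation of $G$ inside $X$ lives on some infinitesimal thickening of $F$. The \emph{sweep} $\Sw(G)$ is the support of the smallest closed subscheme of $\fU$ on which they all live; see \ref{sweep def}. The following is our main result.

\begin{thm}[=\ref{main}]\label{intro main}
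For every reduced projective scheme $F$ there is a complex $G_F\in\Db(\coh F)$ with the following property. Whenever $F$ is the reduced fibre of a proper morphism over a closed point $p\in L$,
\[
\Sw(G_F)=\widehat\Ex.
\]
In particular, the image of $\Sw(G_F)$ in $\Spec\fR$ is $\widehat L$.
\end{thm}

The complex depends on $F$ alone, and not on $X$ or on the scheme structure of the fibre. If $F$ has smooth normalisation, for instance if it is a curve or a simple normal crossing divisor, then $G_F$ is the pushforward of an explicit sum of shifted line bundles. For $F=\PP^n$ we may take
\[
G_F=\cO(-1)\oplus\cO(-2)[1]\oplus\cdots\oplus\cO(-n)[n-1],
\]
and for $n=1$ this is the sheaf deformed in \cite{DW2}.

To obtain an $\fR$-algebra, we deform instead a simple collection $\cJ$ of sheaves, and write $\AB_\cJ$ for its deformation algebra. By a \emph{theta sheaf} we mean the pushforward of a stable bundle with no cohomology from the normalisation of an integral curve in $F$.

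\begin{thm}[=\ref{algebras}]\label{intro algebras}
Let $f$ be any proper morphism, and $p\in L$ a closed point.
\begin{enumerate}
\item There is a finite set $\cJ_0$ of theta sheaves such that $\Supp_\fR\AB_\cJ=\widehat L$ for every finite set of theta sheaves $\cJ\supseteq\cJ_0$.
\item If $F$ is a union of rational curves, with normalisations $\nu_i\colon\PP^1\to C_i$, then we may take $\cJ_0=\{\nu_{i*}\cO(-1)\}_i$.
\end{enumerate}
\end{thm}

Under the hypotheses of \cite{DW2}, the algebra in (2) is $\AB_{\mathrm{con}}$. However (2) also covers singular curves, cycles of curves, and rational fibres whose neighbours have positive genus. There is a Zariski local statement too.

\begin{thm}[=\ref{zariski}]
If $Y=\Spec R$ and $f$ is projective, there is a finitely presented $R$-algebra $\Lambda$ with $\Supp_R\Lambda=L$, a completion of which is morita equivalent to $\AB_{\cJ_0}$. Its relations can be read off from equations for $X$.
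\end{thm}

As a consequence, the contraction theorem of \cite{DW2} extends to all dimensions in the following form.

\begin{cor}[=\ref{contraction}]
A projective birational morphism of $d$-dimensional varieties contracts no divisor over some neighbourhood of $p$ if and only if $\dim\Sw(G_F)\le d-2$.
\end{cor}

\subsection{Comparing Deformation Problems}
In \cite{DW2} the objects being deformed both form a simple collection and depend only on $F$. Each of \ref{intro main} and \ref{intro algebras} keeps one of these features. We determine exactly when a collection of sheaves can have both.

\begin{thm}[=\ref{sharp}]
Let $F$ be connected, reduced and projective, of positive dimension. There is a finite simple collection $\cJ\subset\coh F$ satisfying $\Supp_\fR\AB_\cJ=\widehat L$ for every proper morphism with reduced fibre $F$ if and only if $F$ is a union of rational curves.
\end{thm}

Noncommutativity remains essential: by \ref{threefold example}, commutative deformations of $G_F$ can miss $L$, even for a birational contraction of a smooth $3$-fold. One feature of \cite{DW2} does not survive. The algebras $\AB_\cJ$ need not be finite over $\fR$, so the criterion $\dim_\CC\AB_{\mathrm{con}}<\infty$ has to be replaced by nilpotence of the action of $\m$; see \ref{contraction} and \ref{cone example}.

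\subsection{Earlier Work and Method}
Contraction algebras were introduced in \cite{DW1}. Under the two hypotheses above, the theory of \cite{DW2} was developed further by Kawamata \cite{K2} and Bodzenta--Bondal \cite{BB}, and a derived version is given by Booth \cite{Booth}. The closest results for larger fibres are in \cite{DW3,K2}. Assuming $\bR f_*\cO_X=\cO_Y$ and the existence of a suitable relative tilting bundle, \cite{DW3} constructs a sheaf of algebras with support $L$. For one-dimensional fibres it also shows that the universal sheaf has support $\Ex$. Again given a tilting bundle, \cite{K2} identifies its completed endomorphism ring with a deformation algebra, up to morita equivalence.

We follow \cite{K1} in regarding noncommutative deformations as iterated extensions, and bound the sweep from both sides. The upper bound comes from Serre vanishing and duality. For the lower bound we degenerate a contracted curve into $F$ as a stable map. A bundle on the limiting nodal curve, built from bundles with no cohomology, extends over the family, and pushes forward to deformations of sheaves on the \emph{reduced} fibre. The curves which arise have unbounded degree and genus, and the last step is to obtain all of these sheaves from one complex.

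Several of the tools are borrowed. Bundles with no cohomology on curves are, up to a twist, the Ulrich bundles of \cite{ES}. The algebra $\Lambda$ is a variant of the generalised Clifford algebras of \cite{VdB,KL}. The construction of $G_F$ combines truncated resolutions, as in \cite{Orlov}, with a higher-dimensional form of an argument of Happel--Ringel \cite[4.1]{HR}, and with syzygy arguments similar to those in \cite{ZMH}.

\subsection{Structure of the Paper}
In \S\ref{sec defs} we define the sweep, and in \S\ref{sec bounds} we prove the two bounds. The complex $G_F$ is built in \S\ref{sec fibres}, and the algebras are treated in \S\ref{sec algebras}. Sharpness and examples are left to \S\ref{sec examples}.

\subsection{Conventions}
We work over $\CC$, and modules are right modules. We write $\cH^i$ for cohomology sheaves, $H^i$ for hypercohomology, and $\D^{\le t}$ for the complexes with $\cH^i=0$ for all $i>t$. A sheaf is \emph{acyclic} if $H^i=0$ for every $i$, including $i=0$.

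For $Z$ separated of finite type, with normalised dualising complex $\omega_Z^\bullet$, and $W\in\Db(\coh Z)$, set
\[
W^\vee:=\bR\mathcal{H}om(W,\omega_Z^\bullet)[-1].
\]
By Grothendieck duality this is an involution which commutes with proper pushforward, and if $W$ has proper support then functorially
\begin{equation}\label{serre}
H^i(W^\vee)\cong H^{1-i}(W)^*.
\end{equation}
For a vector bundle $V$ on a smooth $n$-fold $Z$, we have $V^\vee=V^*\otimes\omega_Z[n-1]$.

\section{Deformations and Extensions}\label{sec defs}

This section fixes notation, and translates statements about deformations into statements about iterated extensions.

\begin{setup}\label{setup}
Let $f\colon X\to Y=\Spec R$ be a proper morphism of schemes of finite type over $\CC$, and let $p\in L$ be a closed point. Define $F$, $\fR$, $\m$, $\fU$, $\widehat L$ and $\widehat\Ex$ as in the introduction. Write $\D_F\subseteq\Db(\coh X)$ for the complexes whose cohomology sheaves are supported on $F$.
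\end{setup}

All our statements are local at $p$, so taking $Y$ affine is harmless. A coherent sheaf supported on $F$ is killed by a power of the ideal of $p$, and we view it on $X$ or on $\fU$ as convenient. Complexes on $F$ are viewed in $\D_F$ by pushforward.

\subsection{The Sweep}
We use the Maurer--Cartan formulation of \cite[\S2.2]{DW2}. Represent $G\in\D_F$ by a bounded below complex $(I,d)$ of injective quasi-coherent sheaves. Let $\Gamma=\CC\oplus\n$ be a finite-dimensional associative algebra, with $\n$ a nilpotent ideal. A \emph{noncommutative deformation} of $G$ over $\Gamma$ is given by a degree one element $\xi\in\End^1_X(I)\otimes\n$ with $(d+\xi)^2=0$. Its underlying complex is
\[
G_\xi:=(I\otimes\Gamma,\ d+\xi),
\]
where $\n$ acts on $\Gamma$ by left multiplication. Gauge equivalent elements give isomorphic complexes.

\begin{defin}\label{sweep def}
Let $\cI(G)\subseteq\cO_\fU$ be the largest coherent ideal which kills the cohomology sheaves of $G_\xi$ for all $\Gamma$ and $\xi$, and let $\fa(G)\subseteq\fR$ be the ideal of elements which kill all these sheaves. The \emph{sweep} of $G$ is the closed set $\Sw(G):=V(\cI(G))\subseteq\fU$.
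\end{defin}

An element $r$ belongs to $\fa(G)$ if and only if $r\cO_\fU\subseteq\cI(G)$. Since $\fU\to\Spec\fR$ is proper, it follows that
\begin{equation}\label{image}
V(\fa(G))\text{ is the image of }\Sw(G)\text{ in }\Spec\fR.
\end{equation}

For an object $G$ of a triangulated category, write $\gen G$ for the class of summands of iterated extensions of finitely many copies of $G$. No shifts are allowed. This class is closed under extensions, as one sees by adding complementary summands to a triangle.

\begin{lemma}\label{def=ext}
For $G\in\D_F$, the summands of the complexes $G_\xi$ are exactly the objects of $\gen G$. In particular, if $G'\in\gen G$ then $\Sw(G')\subseteq\Sw(G)$.
\end{lemma}
\begin{proof}
Filtering $\Gamma$ by ideals with one-dimensional quotients shows that $G_\xi$ is an iterated extension of copies of $G$.

Conversely, let $W$ be an iterated extension of $k$ copies of $G$. Morphisms into a bounded below complex of injectives are represented by chain maps, so by induction $W\cong(I^{\oplus k},d+\xi)$ for a strictly upper triangular matrix $\xi$ with entries in $\End^1_X(I)$. Thus $\xi$ is a deformation over $\Gamma=\CC\oplus\n$, where $\n$ consists of the strictly upper triangular $k\times k$ matrices. Let $\Gamma'=\Gamma\oplus\CC^k$ be the square-zero extension in which $\Gamma$ acts on $\CC^k$ by matrices on the left, and through the augmentation on the right. Regarded as a deformation over $\Gamma'$, the element $\xi$ has underlying complex $G_\xi\oplus W$.
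\end{proof}

\subsection{Simple Collections}
A finite set $\cJ=\{E_1,\dots,E_n\}$ of coherent sheaves supported on $F$ is a \emph{simple collection} if $\dim\Hom(E_i,E_j)=\delta_{ij}$. We apply the notation $\gen\cJ$, $\Sw(\cJ)$ and $\fa(\cJ)$ to the sum $E^{(0)}:=\bigoplus E_i$. Form the universal extensions
\[
0\to\bigoplus_i\Ext^1_X(E^{(k)},E_i)^*\otimes E_i\to E^{(k+1)}\to E^{(k)}\to0.
\]
By \cite[4.8]{K1}, the $E^{(k)}$ give the versal $n$-pointed noncommutative deformation of $\cJ$, with parameter algebra
\[
\AB_\cJ:=\varprojlim\End_X(E^{(k)}).
\]
Thus $\AB_\cJ$ is the prorepresenting hull of the deformation functor. In the setting of \cite{DW2}, with $E_i=\cO_{C_i}(-1)$, it is $\AB_{\mathrm{con}}$ \cite[1.2]{K2}. The action of $\fR$ on the $E^{(k)}$ gives a homomorphism from $\fR$ to the centre of $\AB_\cJ$.

\begin{lemma}\label{support}
For a simple collection $\cJ$, we have $\Supp_\fR\AB_\cJ=V(\fa(\cJ))$.
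\end{lemma}
\begin{proof}
We claim that every iterated extension $W$ of the $E_i$ is a quotient of a finite sum of copies of some $E^{(k)}$. Indeed, suppose that $0\to E_i\to W\to W'\to0$ is exact and that $(E^{(k)})^{\oplus a}$ surjects onto $W'$. The map $\Ext^1(E^{(k)},E_i)\to\Ext^1(E^{(k+1)},E_i)$ is zero, so this surjection lifts to a map $(E^{(k+1)})^{\oplus a}\to W$. Adding one more copy of $E^{(k+1)}$, mapping onto $E_i$, proves the claim by induction.

By \ref{def=ext}, the kernel of $\fR\to\AB_\cJ$ is therefore $\fa(\cJ)$. A localisation $(\AB_\cJ)_\p$ is zero if and only if its identity element is, that is, if and only if $\p$ does not contain this kernel.
\end{proof}

\subsection{Acyclic Sheaves on Curves}
Every smooth connected projective curve carries an acyclic line bundle, namely a general one of degree $g-1$, where $g$ is the genus.

\begin{defin}
For a proper scheme $Z$, let $\cE(Z)$ be the class of sheaves $\beta_*\Theta$, where $\beta\colon B\to Z$ is a non-constant map from a smooth connected projective curve, and $\Theta$ is a non-zero acyclic vector bundle on $B$. We call $\beta_*\Theta$ a \emph{theta sheaf} if moreover $\beta$ is birational onto its image and $\Theta$ is stable.
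\end{defin}

Since $(\beta_*\Theta)^\vee=\beta_*(\Theta^*\otimes\omega_B)$, the class $\cE(Z)$ is closed under $(-)^\vee$. If $\cO(1)$ is very ample on $Z$, then each $E\in\cE(Z)$ is $1$-regular, because $H^1(E)=0$ and $E$ has one-dimensional support. In particular
\begin{equation}\label{regular}
H^t(E(m))=0\quad\text{for all }t\ge1\text{ and }m\ge0.
\end{equation}

\begin{lemma}\label{theta}
Every member of $\cE(F)$ is an iterated extension of theta sheaves, and every finite set of pairwise non-isomorphic theta sheaves is a simple collection.
\end{lemma}
\begin{proof}
Factoring $\beta$ through the normalisation $\nu$ of its image gives $\beta_*\Theta=\nu_*M$ with $M$ an acyclic bundle. A subbundle $M'\subseteq M$ has no sections, so $\chi(M')\le0=\chi(M)$, and $M$ is semistable. If $\chi(M')=0$ then $M'$ and $M/M'$ are acyclic. The first statement follows by induction on the rank.

Now let $M$ be stable, and let $E'\subseteq\nu_*M$ be a non-zero acyclic subsheaf. If $M'\subseteq M$ is the subbundle with the same generic fibre, then $E'$ has finite colength in $\nu_*M'$, and this colength is $\chi(M')$. Stability forces $M'=M$, and so $E'=\nu_*M$. The image of a map between theta sheaves has $H^0=0$, as a subsheaf of the target, and $H^1=0$, as a quotient of the source. Hence the image and kernel are acyclic, so the map is zero or invertible. This gives the second statement.
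\end{proof}

\section{Bounding the Sweep}\label{sec bounds}

Throughout this section we work in the setup \ref{setup}. We first find complexes whose deformations stay inside the exceptional locus, and then find sheaves whose deformations reach any given point of it.

\subsection{The Upper Bound}
A skyscraper sheaf deforms in every direction, so some condition is needed.

\begin{defin}
A complex $G$ is \emph{admissible} if both $G$ and $G^\vee$ lie in $\D^{\le0}$.
\end{defin}

Admissibility is preserved by finite pushforward and by finite direct sums, and the members of $\cE(F)$ are admissible.

\begin{thm}\label{upper}
If $G\in\D_F$ is admissible, then $\Sw(G)\subseteq\widehat\Ex$.
\end{thm}
\begin{proof}
Put $S:=H^0(\cO_X)$, and let $x\in X\setminus\Ex$. By Zariski's main theorem, $X\to\Spec S$ is an isomorphism over a neighbourhood of the image of $x$. Hence there is $r\in S$ such that $X_r:=\{r\ne0\}$ is affine and contains $x$. Call a module or sheaf depending on $W\in\gen G$ and $i\in\mathbb Z$ \emph{negligible} if it is killed by a power of $r$ which is independent of $W$ and $i$. By \ref{def=ext}, it suffices to prove that $\cH^i(W)$ is negligible.

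The refined form of Chow's lemma \cite[2.6]{Conrad} says that a separated scheme of finite type over a noetherian base becomes quasi-projective after a blowup away from any given dense quasi-projective open subscheme. Applied to the scheme-theoretic closure of $X_r$, it gives a proper map $h\colon X'\to X$ which is an isomorphism over $X_r$, with $X'$ closed in some $\PP^N_S$. If $f$ is projective we can simply take $X'=X$. Set $P_j:=\bR h_*\cO(j)$, so that
\[
W\otimes^{\bL}P_j\cong\bR h_*\big((\bL h^*W)(j)\big).
\]

On the affine scheme $X_r$, each of the line bundles $\cO$ and $P_j$ is a summand of a finite sum of copies of the other. Morphism spaces in $\Db(\coh X)$ localise to those on $X_r$ upon inverting $r$. Clearing denominators and tensoring with $W$, we find integers $a,e$, depending on $j$ but not on $W$, such that
\begin{equation}\label{factor}
\begin{gathered}
r^e\colon W\to W\text{ factors through }(W\otimes^{\bL}P_j)^{\oplus a},\\
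r^e\colon W\otimes^{\bL}P_j\to W\otimes^{\bL}P_j\text{ factors through }W^{\oplus a}.
\end{gathered}
\end{equation}

We first show that $H^i(W)$ is negligible. The complex $\bL h^*G$ lies in $\D^{\le0}$, and its cohomology sheaves are coherent. Only those in degrees $>-N$ can contribute to hypercohomology in positive degrees. By Serre vanishing there is thus some $j$ with $H^i(G\otimes^{\bL}P_j)=0$ for all $i>0$. This vanishing passes to extensions and summands, so it holds for all $W\in\gen G$. By \eqref{factor}, $H^i(W)$ is negligible for $i>0$. The same argument applies to $W^\vee\in\gen{G^\vee}$, and so by \eqref{serre} $H^i(W)$ is negligible for $i\le0$ too.

Let $Q$ be the pushforward of $\bL h^*W$ to $\PP^N_S$. By \eqref{factor} again, the modules
\[
H^i(Q(-j))=H^i(W\otimes^{\bL}P_{-j}),\qquad 0\le j\le N,
\]
are negligible. Beilinson's resolution of the diagonal \cite{Beilinson} expresses $Q$ as an iterated extension of the $N+1$ complexes
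\[
\bR\Gamma(Q(-j))\otimes^{\bL}_S\Omega^j(j)[j],\qquad 0\le j\le N.
\]
As $\Omega^j(j)$ is flat over $S$, these have negligible cohomology sheaves. Hence so does $\bL h^*W$. Each cohomology sheaf of $\bR h_*\bL h^*W=W\otimes^{\bL}P_0$ is filtered by at most $N+1$ subquotients of sheaves $R^bh_*\cH^c(\bL h^*W)$, so it is negligible. A final application of \eqref{factor} shows that $\cH^i(W)$ is negligible.
\end{proof}

\subsection{The Lower Bound}
The pushforward of a bundle from the normalisation of a nodal curve may fail to extend over a smoothing. The following lemma repairs this by taking one self-extension.

\begin{lemma}\label{nodal}
Let $\nu\colon B\to C$ be the normalisation of a projective nodal curve, and let $\Theta$ be a vector bundle of constant rank on $B$. Then there is an exact sequence $0\to\nu_*\Theta\to V\to\nu_*\Theta\to0$ with $V$ locally free.
\end{lemma}
\begin{proof}
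Take two copies $B^+$ and $B^-$ of $B$. For each node of $C$, with preimages $x$ and $y$, glue $x^+$ to $y^-$ and $y^+$ to $x^-$. This gives an \'etale double cover $q\colon B^+\cup B^-\to C$. The smooth curves $B^\pm$ meet transversally along the divisor $D$ of preimages of nodes. Glue $\Theta(D)$ on $B^+$ to $\Theta$ on $B^-$, using any isomorphisms of the fibres along $D$, to obtain a vector bundle $M$. The restriction $M\to\Theta_{B^-}$ is surjective with kernel $\Theta_{B^+}$, so we can take $V=q_*M$.
\end{proof}

\begin{thm}\label{lower}
Let $\zeta\in\widehat\Ex$ be any point. There is a smooth projective curve $B$, possibly disconnected, and a map $\beta\colon B\to F$, such that
\[
\zeta\in\Sw(\bR\beta_*\Theta)
\]
for every acyclic vector bundle $\Theta$ of constant positive rank on $B$.
\end{thm}

Since $\Theta$ is acyclic, the components of $B$ contracted by $\beta$ contribute nothing to $\bR\beta_*\Theta$. It is therefore a finite direct sum of members of $\cE(F)$.

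\begin{proof}
\emph{Step 1: a curve through $\zeta$.} By Chow's lemma, choose a proper surjection $X'\to X$ with $X'$ closed in $\PP^N_R$. Let $K$ be an algebraic closure of the residue field of $\zeta$, viewed as an $\fR$-algebra. Then $\zeta$ gives a $K$-point $x$ on a positive-dimensional component of $X_K:=X\times_Y\Spec K$. Some component of $X'_K$ surjects onto this one. Choose two closed points on it, exactly one of which maps to $x$, and join them by an integral curve. Its normalisation is a stable map $C_K\to X'_K\subseteq\PP^N_K$, say of genus $g$ and degree $d$, whose image in $X_K$ is a curve through $x$.

\emph{Step 2: degenerating into $F$.} The stack $\overline{\mathcal M}_g(\PP^N,d)$ of stable maps is a proper Deligne--Mumford stack over $\CC$ \cite{BM}, so it receives a finite surjection from a proper scheme $M$ \cite[16.6]{LMB}. Our stable map lifts to a $K$-point of $M\times\Spec\fR$. Take the closure of the image of this point, with the reduced structure, and let $(T,\mathfrak t)$ be its local ring at a closed point. Then $T$ is a noetherian domain. By properness of $M$, the map $\fR\to T$ is local and $T/\mathfrak t=\CC$.

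The universal family pulls back to a flat projective family of nodal curves $\cC\to\Spec T$, with a map to $\PP^N_\fR$. Its geometric generic fibre is $C_K$, so by flatness $\cC$ is integral. The map to $\PP^N_\fR$ therefore factors through $X'\times_Y\Spec\fR$, and we obtain an $\fR$-morphism
\[
\gamma\colon\cC\to\fU
\]
whose image contains $\zeta$. The closed fibre $\cC_0$ is reduced, so it maps to $F$.

This last map is not constant. Otherwise, as $\cC$ is proper over a local ring, all of $\cC$ would map into an affine open subset of $\fU$, and then $C_K\to X_K$ would be constant. We let $B$ be the normalisation of $\cC_0$, and $\beta\colon B\to F$ the induced map.

\emph{Step 3: producing deformations.} Given $\Theta$, put $E:=\bR\beta_*\Theta$, and let $V$ be the bundle on $\cC_0$ supplied by \ref{nodal}. Set $\cC_k:=\cC\times_T\Spec T/\mathfrak t^{k+1}$, and let $\gamma_k$ be the restriction of $\gamma$ to $\cC_k$. Since $H^2(\cC_0,\mathcal{E}nd\,V)=0$, the bundle $V$ lifts to a bundle $V_k$ on each $\cC_k$. As $V_k$ is flat over $T/\mathfrak t^{k+1}$, it is an iterated extension of copies of $V$. Therefore
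\[
W_k:=\bR\gamma_{k*}V_k
\]
is an iterated extension of copies of $E$. In particular it is a sheaf, and by \ref{def=ext} it is killed by $\cI(E)$.

Choose a closed point $c\in\cC_0$, and an affine neighbourhood $U\subseteq\fU$ of $\gamma(c)$ which avoids the finitely many points to which components of $\cC_0$ are contracted. Then each $\gamma_k$ is finite over $U$. So $\gamma_k^{-1}(U)$ is affine, and $W_k(U)=V_k(\gamma_k^{-1}U)$ is a faithful module over its coordinate ring. It follows that any section $u$ of $\cI(E)$ over $U$ pulls back to zero on $\gamma_k^{-1}(U)$, for every $k$. By Krull's intersection theorem, $\gamma^*u=0$ in $\cO_{\cC,c}$. Hence the closed set $\gamma^{-1}(\Sw(E))$ contains the generic point of $\cC$, so it is all of $\cC$, and $\zeta\in\Sw(E)$.
\end{proof}

The two bounds combine into a criterion which mentions only $F$.

\begin{cor}\label{criterion}
Let $G\in\Db(\coh F)$ be admissible. Suppose that for every non-constant map $\beta\colon B\to F$ from a smooth connected projective curve, there is a non-zero acyclic bundle $\Theta$ on $B$ with $\beta_*\Theta\in\gen G$. Then $\Sw(G)=\widehat\Ex$.
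\end{cor}
\begin{proof}
One inclusion is \ref{upper}. For the other, given $\zeta\in\widehat\Ex$, take $\beta\colon B\to F$ as in \ref{lower}. On each non-contracted component of $B$ choose a bundle as in the hypothesis, and on each contracted component choose an acyclic line bundle. Replacing each by a sum of copies of itself, we can make their ranks equal. The resulting bundle $\Theta$ satisfies $\bR\beta_*\Theta\in\gen G$, so $\zeta\in\Sw(G)$ by \ref{def=ext}.
\end{proof}

\section{Deformations of Reduced Fibres}\label{sec fibres}

In this section we construct a complex satisfying \ref{criterion}, first on a smooth variety and then in general. The morphism $f$ plays no role in the construction.

\subsection{Smooth Fibres}
Let $Z$ be a smooth connected projective variety of dimension $n\ge1$, with $\cO(1)$ very ample. Choose $\rho\ge1$ such that $H^i(\cO_Z(\rho-i))=0$ for all $i>0$, put $\cL:=\cO(\rho)$, and set
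\begin{equation}\label{GZ}
G_Z:=\bigoplus_{j=1}^n\Big(\cL^{-j}[j-1]\ \oplus\ \omega_Z\otimes\cL^{j}[n-j]\Big).
\end{equation}
The duality $(-)^\vee$ swaps the two summands indexed by $j$, so $G_Z$ is admissible. For $Z=\PP^n$ and $\rho=1$, it is two copies of the complex displayed in the introduction.

\begin{prop}\label{smooth}
With notation as above, $\cE(Z)\subseteq\gen{G_Z}$.
\end{prop}
\begin{proof}
We use the basic properties of regularity \cite[Lecture 14]{Mumford}. If a sheaf $\cK$ is $m$-regular, then the kernel $\cK'$ of the surjection $H^0(\cK(m))\otimes\cO(-m)\to\cK$ is $(m+\rho)$-regular. Indeed, by the choice of $\rho$, the group $H^i(\cK'(m+\rho-i))$ is a quotient of $H^{i-1}(\cK(m+\rho-i))$ for $i\ge1$. For $i\ge2$ the latter vanishes. For $i=1$ the quotient is zero, since $H^0(\cK(m))\otimes H^0(\cO(\rho-1))\to H^0(\cK(m+\rho-1))$ is surjective.

Let $E\in\cE(Z)$. It is $1$-regular, hence $\rho$-regular, so by iterating the above we obtain an exact sequence
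\[
0\to\cK\to P_n\to\cdots\to P_1\to E\to0
\]
in which $P_j$ is a sum of copies of $\cL^{-j}$. The sheaf $\cK$ is an $n$th syzygy, so it is locally free. Writing $P$ for the complex with $P_j$ in degree $1-j$, we have $P\in\gen{G_Z}$ and a triangle
\[
P\to E\xrightarrow{\ \delta\ }\cK[n]\to.
\]
Applying the same construction to $E^\vee\in\cE(Z)$, and dualising, gives a triangle
\[
\cK''[-1]\to E\xrightarrow{\ \iota\ }Q\to
\]
with $\cK''$ locally free and $Q\in\gen{G_Z}$. Now
\[
\Hom(\cK''[-1],\cK[n])=H^{n+1}(\cK''^*\otimes\cK)=0,
\]
so $\delta=\varepsilon\circ\iota$ for some $\varepsilon\colon Q\to\cK[n]$. Define $W$ by the triangle
\[
W\to E\oplus Q\xrightarrow{(\delta,\,\varepsilon)}\cK[n]\to.
\]
The octahedral axiom, applied to $E\to E\oplus Q\to\cK[n]$, gives a triangle $P\to W\to Q\to$, and so $W\in\gen{G_Z}$. On the other hand $(\delta,\varepsilon)$ differs from $(0,\varepsilon)$ by an automorphism of $E\oplus Q$, so $E$ is a summand of $W$.
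\end{proof}

\subsection{Singular Fibres}
Pushing \eqref{GZ} forward along a resolution of singularities can destroy admissibility. The next lemma restores it, one degree at a time.

\begin{lemma}\label{trim}
Let $F$ be reduced and projective with no isolated points, and let $G\in\Db(\coh F)$ lie in $\D^{\le t}$, where $t\ge1$. Then there is $G'\in\Db(\coh F)$ such that
\begin{enumerate}
\item $G'\in\D^{\le t-1}$,
\item if $G^\vee\in\D^{\le0}$, then $G'^\vee\in\D^{\le0}$,
\item $\cE(F)\cap\gen G\subseteq\gen{G'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a very ample $\cO(1)$. Choose $m\ge0$ such that each $\cH^i(G)(m)$ is globally generated with no higher cohomology, so that $H^i(G(m))=H^0(\cH^i(G)(m))$. Put
\[
P:=H^t(G(m))\otimes\cO(-m)[-t],
\]
and let $G'$ be the cone of the evaluation map $P\to G$.

(1) The evaluation map is surjective on $\cH^t$.

(2) The assumptions on $F$ give $H^0(\cO_F(-l))=0$ for $l>0$. By \eqref{serre}, $H^i(\cO_F^\vee(l))=0$ for all $i,l>0$, and so $\cO_F^\vee\in\D^{\le0}$. Now $G'^\vee$ is an extension of $G^\vee$ by a sum of copies of $\cO_F^\vee(m)[t-1]$, and $t\ge1$.

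(3) We claim that if $W$ is an iterated extension of $k$ copies of $G$, then there is a map $P^{\oplus k}\to W$ whose cone is an iterated extension of $k$ copies of $G'$. Take a triangle $W_1\to W\to G\to$ in which $W_1$ involves $k-1$ copies. By induction there is a suitable map $P^{\oplus(k-1)}\to W_1$, with cone $W_1'$. Since $H^{t+1}(G(m))=0$, also $H^{t+1}(W_1(m))=0$, and so $\Hom(P,W_1[1])=0$. Hence the evaluation map lifts to $P\to W$. Together these give $P^{\oplus k}\to W$. Two applications of the octahedral axiom show that its cone is an extension of $G'$ by $W_1'$, proving the claim.

Suppose now that $E\in\cE(F)$ is a summand of $W$. By \eqref{regular}, $\Hom(P,E)=0$. Thus $P^{\oplus k}\to W$ lands in the complementary summand, and $E$ is a summand of the cone.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $F$ be a reduced projective scheme. There is an admissible complex $G_F\in\Db(\coh F)$ such that, in every instance of \ref{setup} with reduced fibre $F$,
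\[
\Sw(G_F)=\widehat\Ex\qquad\text{and}\qquad V(\fa(G_F))=\widehat L.
\]
\end{thm}
\begin{proof}
By \ref{criterion} and \eqref{image}, it suffices to find a complex satisfying the hypotheses of \ref{criterion}. For this purpose isolated points of $F$ can be discarded. Let $g\colon Z\to F$ be the disjoint union of projective resolutions of the components of $F$, and define $G_Z$ by \eqref{GZ} on each component.

Let $\cE\subseteq\cE(F)$ consist of those $\beta_*\Theta$ for which $\beta$ factors through $g$. Then $\cE$ is closed under $(-)^\vee$, and by \ref{smooth}
\[
\cE\subseteq\gen{G_0},\qquad\text{where }G_0:=\bR g_*G_Z.
\]
Applying \ref{trim} repeatedly to $G_0$, we obtain $G_1\in\D^{\le0}$ with $\cE\subseteq\gen{G_1}$. Dualising gives $\cE\subseteq\gen{G_1^\vee}$. Now apply \ref{trim} repeatedly to $G_1^\vee$, obtaining $G_F\in\D^{\le0}$ with $\cE\subseteq\gen{G_F}$. The dual of $G_1^\vee$ lies in $\D^{\le0}$, so by \ref{trim}(2) the same holds for $G_F$. Thus $G_F$ is admissible.

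Finally, let $\beta\colon B\to F$ be a non-constant map from a smooth connected projective curve. The projective scheme $B\times_FZ$ surjects onto $B$, so it contains an integral curve dominating $B$. Normalising gives a finite cover $\pi\colon B'\to B$ such that $\beta\circ\pi$ factors through $g$. If $\Theta'$ is an acyclic line bundle on $B'$, then $\Theta:=\pi_*\Theta'$ is an acyclic bundle on $B$, and $\beta_*\Theta\in\cE\subseteq\gen{G_F}$.
\end{proof}

If the normalisation of $F$ is smooth, we can take it for $Z$. Then $g$ is finite, $G_0$ is already admissible, and $G_F=g_*G_Z$.

\section{Contraction Algebras}\label{sec algebras}

Here we deform simple collections, so that $L$ appears as the support of an algebra. We then deduce the contraction theorem.

\subsection{The Complete Local Algebras}
The following does not need $F$ to be projective. Sets of theta sheaves are taken to consist of pairwise non-isomorphic ones, so they are simple collections by \ref{theta}.

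\begin{thm}\label{algebras}
In the setup \ref{setup}, the following hold.
\begin{enumerate}
\item There is a finite set $\cJ_0$ of theta sheaves on $F$ such that every finite set of theta sheaves $\cJ\supseteq\cJ_0$ satisfies $\Sw(\cJ)=\widehat\Ex$ and $\Supp_\fR\AB_\cJ=\widehat L$.
\item If $F$ is a union of rational curves, with normalisations $\nu_i\colon\PP^1\to C_i$, then we may take $\cJ_0=\{\nu_{i*}\cO(-1)\}_i$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) For each of the finitely many generic points $\zeta$ of $\widehat\Ex$, take $\beta\colon B\to F$ as in \ref{lower}, and an acyclic line bundle $\Theta$ on $B$. By \ref{theta}, $\bR\beta_*\Theta$ is an iterated extension of theta sheaves. Let $\cJ_0$ be the finite set of all those which occur. If $\cJ\supseteq\cJ_0$, then $\Sw(\cJ)$ contains each $\zeta$ by \ref{def=ext}, and so it contains $\widehat\Ex$. The reverse inclusion is \ref{upper}. The statement about $\AB_\cJ$ follows from \ref{support} and \eqref{image}.

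(2) The only stable acyclic bundle on $\PP^1$ is $\cO(-1)$, so the sheaves listed are all the theta sheaves on $F$.
\end{proof}

\subsection{The Zariski Local Algebra}
Suppose now that $f$ is projective. Embed $X$ in $\PP^{N+1}_R$, with coordinates $s,t,x_1,\dots,x_N$, and let $\varphi_1,\dots,\varphi_l$ be homogeneous equations for $X$. Treating $s$ and $t$ as central variables, put $\xi_i:=a_is+b_it$.

\begin{defin}\label{Lambda}
Let $\Lambda$ be the quotient of $R\langle a_1,b_1,\dots,a_N,b_N\rangle$ by the coefficients, with respect to $s$ and $t$, of all the expressions
\[
\xi_i\xi_j-\xi_j\xi_i\qquad\text{and}\qquad\varphi_k(s,t,\xi_1,\dots,\xi_N).
\]
\end{defin}

The abelianisation of $\Lambda$ is the coordinate ring of a standard chart on the relative Fano scheme of lines of $X$. The algebra $\Lambda$ itself sees curves of all degrees, by the following version of the correspondence between Clifford modules and Ulrich sheaves \cite{VdB,KL}. Write $X^\circ:=X\setminus\{s=t=0\}$.

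\begin{lemma}\label{clifford}
The functor $E\mapsto H^0(X^\circ,E(1))$ is an exact $R$-linear equivalence from acyclic quasi-coherent sheaves on $X^\circ$ to $\Lambda$-modules, with exact inverse.
\end{lemma}
\begin{proof}
The scheme $X^\circ$ is closed in the total space of $\cO(1)^{\oplus N}$ over $\PP^1_R$. A quasi-coherent sheaf on $X^\circ$ is therefore the same as a quasi-coherent sheaf $E$ on $\PP^1_R$ together with commuting maps $\xi_i\colon E\to E(1)$ satisfying the equations $\varphi_k$, and the two have the same cohomology. By the resolution of the diagonal, $E$ is acyclic if and only if $E\cong V\otimes_R\cO(-1)$ for an $R$-module $V$, necessarily $H^0(E(1))$. In this case a map $E\to E(1)$ is uniquely of the form $as+bt$ with $a,b\in\End_R(V)$. The conditions on the $\xi_i$ then become the relations of $\Lambda$.
\end{proof}

\begin{thm}\label{zariski}
In the setup \ref{setup}, suppose that $f$ is projective, and let $\cJ$ be a finite set of theta sheaves on $F$. After a general $\CC$-linear change of coordinates on $\PP^{N+1}$,
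\begin{enumerate}
\item $\Supp_R\Lambda=L$,
\item there is an ideal $J\subseteq\Lambda$ of finite codimension such that $\varprojlim\Lambda/J^k$ is morita equivalent to $\AB_\cJ$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose a closed point $q$ on each component of $L$, and let $\cJ_q$ be the set given by \ref{algebras}(1) at $q$. The members of $\cJ$ and of the $\cJ_q$ are supported on finitely many curves in $\PP^{N+1}_\CC$. In general coordinates these avoid the codimension two subspace $s=t=0$. Then all their iterated extensions are acyclic sheaves on $X^\circ$.

(1) Let $\mathfrak k$ be the kernel of $R\to\Lambda$, so that $\Supp_R\Lambda=V(\mathfrak k)$. By \ref{clifford}, $\mathfrak k$ kills every object of $\gen{\cJ_q}$. By \ref{algebras} it vanishes on the formal germ of $L$ at $q$, and hence on each component of $L$ through $q$. Thus $L\subseteq\Supp_R\Lambda$.

Conversely, let $r\in R$ vanish on $L$. Then $X_r$ is finite over $\Spec R_r$, so $X^\circ_r$ is quasi-affine. The module $\Lambda_r$ corresponds to an acyclic sheaf on $X^\circ$ on which $r$ is invertible, that is, to an acyclic sheaf on $X_r^\circ$. Quasi-coherent sheaves on a quasi-affine scheme are globally generated, so this sheaf is zero. Hence $\Lambda_r=0$, and $\Supp_R\Lambda\subseteq L$.

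(2) Let $V_i$ be the finite-dimensional $\Lambda$-modules corresponding to the members of $\cJ$. They are pairwise non-isomorphic, and they are simple by the proof of \ref{theta}. Let $J$ be the annihilator of $\bigoplus V_i$. Since $\Lambda$ is a finitely generated $\CC$-algebra, each $\Lambda/J^k$ is finite-dimensional, with radical $J/J^k$. Lift an idempotent of $\Lambda/J=\prod\End_\CC(V_i)^{\mathrm{op}}$ having rank one in each factor to an idempotent $e$ of $\widehat\Lambda:=\varprojlim\Lambda/J^k$. Then $\widehat\Lambda e\widehat\Lambda=\widehat\Lambda$.

The iterated universal extensions of $\bigoplus V_i=e(\Lambda/J)$ are the modules $e(\Lambda/J^{k+1})$. As acyclic sheaves are closed under extensions, \ref{clifford} matches these with the sheaves $E^{(k)}$. Taking endomorphism rings and passing to the limit gives $\AB_\cJ\cong e\widehat\Lambda e$.
\end{proof}

\subsection{The Contraction Theorem}

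\begin{cor}\label{contraction}
In the setup \ref{setup}, suppose that $F$ is projective, and let $\cJ_0$ be as in \ref{algebras}.
\begin{enumerate}
\item The point $p$ is isolated in $L$ if and only if $\fa(G_F)$ contains a power of $\m$, if and only if a power of $\m$ kills $\AB_{\cJ_0}$.
\item If $f$ is a birational morphism of $d$-dimensional varieties, then $f$ contracts no divisor over some neighbourhood of $p$ if and only if $\dim\Sw(G_F)\le d-2$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is immediate from \ref{main} and \ref{algebras}. For (2), the contracted divisors are the components of $\Ex$ of dimension $d-1$. The closed points of $\widehat\Ex$ lie in $F$, and at these points $\widehat\Ex$ and $\Ex$ have the same formal germs. Hence $\dim\widehat\Ex$ is the largest dimension of a component of $\Ex$ meeting $F$. The other components disappear on shrinking $Y$, so the result follows from \ref{main}.
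\end{proof}

Under the hypotheses of \cite{DW2} the algebra $\AB_{\mathrm{con}}$ is finite over $\fR$, so the last condition in (1) says that $\dim_\CC\AB_{\mathrm{con}}<\infty$. This gives back the contraction theorem proved there.

\section{Sharpness and Examples}\label{sec examples}

We first show that \ref{algebras}(2) extends to no other fibres, and then give three examples outside the scope of \cite{DW2}.

\subsection{Failure of Fixed Simple Collections}

\begin{thm}\label{sharp}
For a connected reduced projective scheme $F$ of positive dimension, the following are equivalent.
\begin{enumerate}
\item There is a finite simple collection $\cJ\subset\coh F$ such that $\Supp_\fR\AB_\cJ=\widehat L$ in every instance of \ref{setup} with reduced fibre $F$.
\item $F$ is a union of rational curves.
\end{enumerate}
\end{thm}
\begin{proof}
The implication (2)$\Rightarrow$(1) is \ref{algebras}(2). Assume (1), with $\cJ=\{E_i\}$. We test $\cJ$ on morphisms to $\mathbb A^1=\Spec\CC[u]$, with $p=0$, using \ref{support}.

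Suppose that some $E_i$ contains a skyscraper sheaf $\cO_x$. Then there is a non-zero composite $E_i\to\cO_x\to E_i$, so $E_i\cong\cO_x$. Take $X=(F\times0)\cup(x\times\mathbb A^1)$. Here $L=\{0\}$. But $\gen\cJ$ contains $\CC[u]/u^k$ for all $k$, so $\fa(\cJ)=0$, a contradiction. Thus no $E_i$ has an associated point which is closed.

Suppose that $\dim F\ge2$. Choose an integral curve $C\subset F$ whose generic point is not associated to any $E_i$, and take $X=(F\times0)\cup(C\times\mathbb A^1)$, so that $L=\mathbb A^1$. For $W\in\gen\cJ$, the subsheaf $uW$ is supported on $C$, which contains no associated point of $W$. Hence $u\in\fa(\cJ)$, a contradiction.

Thus $F$ is a curve. Suppose that it has a component $C$ whose normalisation $\nu\colon B\to C\subseteq F$ has positive genus. We claim that a general $N\in\Pic^0(B)$ satisfies
\begin{equation}\label{generic}
\Hom_F(\nu_*N\otimes E_i,E_j)=0\quad\text{for all }i,j.
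\end{equation}
The sheaf $\mathcal{H}om_F(\nu_*\cO_B\otimes E_i,E_j)$ is a $\nu_*\cO_B$-module with no non-zero subsheaf of finite length. It therefore equals $\nu_*H_{ij}$ for a vector bundle $H_{ij}$, and the group in \eqref{generic} is $H^0(H_{ij}\otimes N^{-1})$. By semicontinuity it suffices, for each pair $i,j$, to find one $N$ for which this vanishes.

Since $\cO_F\to\nu_*\cO_B$ has cokernel of finite length, $H^0(H_{ij})$ injects into $\Hom(E_i,E_j)$. So $N=\cO_B$ works, unless $i=j$ and the identity of $E_i$ extends to $\nu_*\cO_B\otimes E_i\to E_i$. In that case $E_i=\nu_*M$ for a simple bundle $M$, and the group is $\Hom(M\otimes N,M)$. If this never vanished, it would be one-dimensional for all $N$ near $\cO_B$. By Grauert's theorem the identity would then extend to isomorphisms $M\otimes N\cong M$ for all $N$ near $\cO_B$. Taking determinants, all these $N$ would have order dividing the rank of $M$, which is absurd. This proves the claim.

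Torsion points are dense in $\Pic^0(B)$, so choose $N$ of finite order $m$ satisfying \eqref{generic}, and set
\[
X:=\Spec_F(\cO_F\oplus\cI),\qquad\cI:=\bigoplus_{k\ge1}\nu_*N^k.
\]
A nowhere vanishing section $u$ of $N^m$ makes $X$ finite over $F\times\mathbb A^1$. The resulting projective morphism $X\to\mathbb A^1$ has reduced fibre $F$ over $0$. Its other fibres are \'etale covers of $B$, so $L=\mathbb A^1$.

We show by induction that $\cI$ kills every iterated extension $W$ of the $E_i$. If $0\to E_j\to W\to W'\to0$ is exact and $\cI W'=0$, then the action of $\nu_*N$ on $W$ factors through a map $\nu_*N\otimes W'\to E_j$. This is zero by \eqref{generic}, since $W'$ is filtered by the $E_i$. As $\nu_*N$ generates $\cI$, we have $\cI W=0$. Hence $u\in\fa(\cJ)$, a final contradiction.
\end{proof}

\subsection{Examples}

\begin{example}[Commutative deformations of $G_F$ miss $L$]\label{threefold example}
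Let $C$ be a smooth projective curve of positive genus, $N$ a line bundle of order $m$, and $H$ an ample line bundle. Put
\[
X:=\Spec_C\Sym(N\oplus H),\qquad Y:=\Spec H^0(\cO_X).
\]
The morphism $X\to Y$ is obtained by resolving a cone over the cyclic cover of $C$ defined by $N$, multiplying by $\mathbb A^1$, and dividing by $\mu_m$. It is a projective birational contraction of a smooth $3$-fold, with central reduced fibre $C$. It contracts a divisor onto a curve $L$, on which a generator $u\in H^0(N^m)$ is a coordinate.

Let $G$ be a bundle of rank $e<m$ on $C$. A flat deformation of $G$ in $X$, over a commutative artinian local ring $T$, gives a rank $e$ bundle $\mathcal G$ on $C\times\Spec T$ and a map $\phi\colon\mathcal G\to\mathcal G\otimes N^{-1}$. The coefficients of the characteristic polynomial of $\phi$ lie in the groups $H^0(N^{-k})\otimes T$ for $1\le k\le e$, and these vanish. By Cayley--Hamilton $\phi^e=0$, so $u$, which acts as $\phi^m$, kills the deformation.

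In particular, for $m\ge3$ the commutative deformations of $G_C=\cL^{-1}\oplus(\omega_C\otimes\cL)$ do not move along $L$. By \ref{main}, its noncommutative deformations sweep out the whole contracted divisor.
\end{example}

\begin{example}[Elliptic curves degenerating to a triple line]
Let $Y\subset\mathbb A^4$ be given by $z^3=u(x^3+y^3)$, and let $X$ be its blowup along the $u$-axis $L$. Inside $\PP^2_R$, with coordinates $s,t,w$, the equations of $X$ are
\[
xt=ys,\qquad xw=zs,\qquad yw=zt,\qquad w^3=u(s^3+t^3).
\]
The general fibre over $L$ is an elliptic curve, so $R^1f_*\cO_X\ne0$, whereas the reduced central fibre is a line $C$. Substituting $w=as+bt$ as in \ref{Lambda} gives $x=y=z=0$ and $u=a^3$. As $X^\circ=X$, no change of coordinates is needed in \ref{zariski}, and the deformation algebra of $\cO_C(-1)$ is the completion at $(a,b)$ of
\[
\Lambda=\frac{\CC\langle a,b\rangle}{(a^3-b^3,\ \ a^2b+aba+ba^2,\ \ ab^2+bab+b^2a)}.
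\]
The abelianisation has dimension $7$. By \ref{algebras}(2), on the other hand, $u=a^3$ is not nilpotent in the completion. To see this directly, send $a$ and $b$ to $\epsilon$ times the $3\times3$ clock and shift matrices over $\CC[\![\epsilon]\!]$. The relations hold, and $u$ maps to $\epsilon^3$.
\end{example}

\begin{example}[Finite dimension is not the criterion]\label{cone example}
Let $X=\Spec_C\Sym H$ resolve the cone over an elliptic curve $C$, so that $L=\{p\}$. A theta sheaf $M$ is a non-trivial line bundle of degree zero. Since $\Hom(H\otimes M,M)=0$, the last paragraph of the proof of \ref{sharp} shows that all iterated extensions of $M$ are $\cO_C$-modules. On $C$, the group $\Ext^1(M,M)$ is one-dimensional and there are no obstructions, so $\AB_{\{M\}}\cong\CC[\![z]\!]$. This algebra is infinite-dimensional although $p$ is isolated in $L$. The ideal $\m$ acts on it by zero, in agreement with \ref{contraction}(1).
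\end{example}

\end{document}
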